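\documentclass[reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Character degrees of Sylow subgroups]{Navarro's conjecture on the largest character degrees of Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(G)$ be the largest irreducible character degree of a finite group $G$, and let $G_p$ be a Sylow $p$-subgroup of $G$. Navarro conjectured that $\prod_p b(G_p)\le b(G)$ when $G$ is solvable. We disprove this conjecture, and we show that $\prod_p b(G_p)\le b(G)^2$ for every finite group. We also prove that the conjecture becomes true if the largest degree is replaced by the root mean square of the degrees. Equivalently, the class numbers of a solvable group and its Sylow subgroups satisfy $k(G)\le\prod_p k(G_p)$. This answers a question of Pyber for solvable groups.
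\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite group $G$, write $b(G)$ for the largest degree of a complex irreducible character of $G$ and $k(G)$ for the number of its conjugacy classes. A basic problem is to relate these numbers to the corresponding numbers for the Sylow subgroups. Choose a Sylow $p$-subgroup $G_p$ for each prime $p$ and put
$$\Pi(G)=\prod_p b(G_p).$$
Each factor is at most $b(G)$, and $\Pi(G)=b(G)$ if $G$ is nilpotent. Navarro conjectured that $\Pi(G)\le b(G)$ for every finite solvable group $G$ (see \cite{Mo,MW,Yang}). Our first result settles this conjecture in the negative.

\begin{theorem}\label{th:false}
There is a finite solvable $\{2,3\}$-group $G$ with $\Pi(G)\ge\frac{256}{243}\,b(G)$. Consequently, for some $\varepsilon>0$, there are solvable groups $G$ with $b(G)$ arbitrarily large and $\Pi(G)\ge b(G)^{1+\varepsilon}$.
\end{theorem}

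Thus the best one can ask for is a bound $\Pi(G)\le b(G)^c$ with $c>1$. Bounds of this kind follow from bounds on the index of the Fitting subgroup, since $\Pi(G)\le b(G)|G:\Fit(G)|$. For solvable groups, Moret\'o and Wolf \cite{MW} obtained $c=4$, and Yang \cite{Yang} lowered this value. Zhang's recent proof \cite{Zhang} of Gluck's conjecture $|G:\Fit(G)|\le b(G)^2$ gives $c=3$. For arbitrary finite groups, the inequality $|G:\Fit(G)|\le b(G)^4$ of Cossey, Halasi, Mar\'oti and Nguyen \cite[Theorem~4]{CHMN} gives $c=5$. We improve both exponents.

\begin{theorem}\label{th:square}
If $G$ is a finite group, then $\Pi(G)\le b(G)^2$.
\end{theorem}

We do not know the least admissible exponent. However, exponent $1$ is correct on average. Let $a(G)=(|G|/k(G))^{1/2}$ be the root mean square of the degrees of the irreducible characters of $G$. The inequality $\prod_p a(G_p)\le a(G)$ is equivalent to $k(G)\le\prod_p k(G_p)$, and Pyber asked in \cite[Problem~14.74]{KM} whether this always holds. Kazarin and Sangroniz asked in \cite[Problem~14.44]{KM} whether $k(G)\le k(A)k(B)$ whenever $G=AB$ with $A$ and $B$ subgroups of coprime orders. If one of the two factors is normal, this is a case of the classical inequality $k(G)\le k(N)k(G/N)$ (see \cite{Ga}).

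\begin{theorem}\label{th:class}
Let $G$ be a finite $\pi$-separable group with a Hall $\pi$-subgroup $A$ and a Hall $\pi'$-subgroup $B$. Then $k(G)\le k(A)k(B)$. In particular, if $G$ is solvable, then
$$k(G)\le\prod_p k(G_p)\qquad\text{and}\qquad \prod_p a(G_p)\le a(G)\le b(G).$$
\end{theorem}

This answers both questions for solvable groups. We do not settle them for arbitrary finite groups.

\medskip
The proof of Theorem \ref{th:square} uses part of an argument in Tong-Viet's work on Huppert's conjecture \cite[Lemma~2.5]{TV}, which finds a character of large degree by counting classes. It has two parts. First, by a lemma of Guralnick and Tiep \cite[Lemma~2.4]{GT}, the class number of an extension with abelian kernel is at most that of the corresponding split extension. Second, a bound on the class number yields a large degree through $|G|\le k(G)b(G)^2$. The second device is also used in \cite{CHMN}. We proceed in four steps.

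\smallskip
{\bf Step 1:} Construct a solvable group with $\Pi(G)>b(G)$.

\smallskip
{\bf Step 2:} Prove that $\Pi(G)\le b(G)^2$, in a form relative to a normal subgroup.

\smallskip
{\bf Step 3:} Carry a weighted count of commuting pairs to the quotient by a normal $\pi$-subgroup.

\smallskip
{\bf Step 4:} Deduce that $k(G)\le k(A)k(B)$.

\smallskip
In Step 2, Clifford theory removes the abelian chief factors, and the second part of Tong-Viet's argument deals with what remains. Steps 3 and 4 rest on a result for permutation actions (Lemma \ref{lem:split}) that resembles the first part. These counts take all characters into account, whereas $b(G)$ may be attained by just one. Step 1 exploits this difference: in a wreath product with $C_3$, a group with two characters of largest degree gains a full factor $3$, while a group with only one does not. The classification of finite simple groups is used only in Step 2, through Lemma \ref{lem:GR}.

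Section \ref{sec:prelim} contains the auxiliary lemmas, and Section \ref{sec:two} constructs the $2$-groups needed in Step 1. The four steps occupy Sections \ref{sec:step1}--\ref{sec:step4}.

\begin{notation}
All groups and sets are finite, and groups act on the right. For a set of primes $\pi$, we write $g_\pi$ and $g_{\pi'}$ for the $\pi$-part and the $\pi'$-part of an element $g$. The $p$-part of an integer $m$ is $m_p$. We denote by $\Com(G)$ the set of ordered commuting pairs of elements of $G$, so $|\Com(G)|=|G|k(G)$. The number of fixed points of a group $D$ on a set $Y$ is $\fix(D,Y)$.

If $N\unlhd G$ and $\varphi\in\Irr(N)$ is $G$-invariant, then $(G,N,\varphi)$ is a \emph{character triple}. For $N\le U\le G$ we then put
$$b(U|\varphi)=\max\{\chi(1)/\varphi(1):\chi\in\Irr(U|\varphi)\},\qquad
\Pi(G|\varphi)=\prod_p b(G_pN|\varphi).$$
For character theory we follow \cite{Is}.
\end{notation}

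\section{Preliminaries}\label{sec:prelim}

The first two lemmas are needed in Step 2.

\begin{lemma}\label{lem:count}
Let $(G,N,\varphi)$ be a character triple and let $N\le U\le V\le G$. Then

$(i)$ $b(U|\varphi)\le b(V|\varphi)\le |V:U|\,b(U|\varphi)$;

$(ii)$ $|U:N|/k(U/N)\le b(U|\varphi)^2\le |U:N|$.
\end{lemma}

\begin{proof}
Part $(i)$ follows from Frobenius reciprocity. The sum of $(\chi(1)/\varphi(1))^2$ over $\chi\in\Irr(U|\varphi)$ equals $|U:N|$, and $|\Irr(U|\varphi)|\le k(U/N)$ by \cite{Ga}. This gives $(ii)$.
\end{proof}

\begin{lemma}\label{lem:GR}
If $\Fit(G)=1$, then $k(G)\le|G|^{1/2}$.
\end{lemma}

\begin{proof}
Guralnick and Robinson \cite[Theorem~10(i)]{GR} proved that $k(G)^2\le|G|\,k(\Fit(G))$ for every finite group $G$.
\end{proof}

We next record some standard facts on coprime action.

\begin{lemma}\label{lem:coprime}
Let $N$ be a normal $\pi$-subgroup of $H$ and let $\ol H=H/N$.

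$(i)$ Two $\pi'$-elements in the same coset of $N$ are $N$-conjugate. Hence the classes of $\pi'$-elements of $H$ correspond bijectively to those of $\ol H$, and $C_{\ol H}(\bar v)=\ol{C_H(v)}$ for every $\pi'$-element $v\in H$.

$(ii)$ If $Y$ is an $H$-set on which $N$ is transitive, then every abelian $\pi'$-subgroup of $H$ fixes a point of $Y$.
\end{lemma}

\begin{proof}
For $(i)$, apply the Schur--Zassenhaus theorem to $N\langle v\rangle$. Part $(ii)$ is a case of Glauberman's lemma \cite[Lemma~13.8]{Is}.
\end{proof}

Replacing an affine action by its linear part does not decrease numbers of fixed points. The following lemma extends this observation to arbitrary normal subgroups, and it is the main tool in Step 3.

\begin{lemma}\label{lem:split}
Let $N$ be a normal $\pi$-subgroup of $H$, let $\ol H=H/N$, and let $Y$ be an $H$-set. There is an $\ol H$-set $Y^*$ such that
$$\fix(D,Y)\le\fix(\ol D,Y^*)$$
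for every abelian subgroup $D$ of $H$, with equality if $D$ is a $\pi'$-group.
\end{lemma}

\begin{proof}
We use induction on $|N|$. By taking disjoint unions, we may assume that $H$ is transitive on $Y$. Let $O$ be an $N$-orbit and let $L\ge N$ be its setwise stabilizer. Then $Y$ is the induced $H$-set $\Ind_L^H O$, and
$$\fix(D,Y)=\sum_{Lt\,:\ tDt^{-1}\le L}\fix(tDt^{-1},O).$$
The same formula holds for sets induced from $\ol L$ to $\ol H$, with the same cosets contributing. So if $O^*$ has the required property for the $L$-set $O$, then we can take $Y^*=\Ind_{\ol L}^{\ol H}O^*$. We may therefore assume that $N$ is transitive on $Y$.

If $|Y|=1$, take $Y^*=Y$. Otherwise choose $y\in Y$. Then $N_y<N$ and $H=NH_y$, so we can identify $H_y/N_y$ with $\ol H$. Apply the inductive hypothesis to the group $H_y$, its normal subgroup $N_y$ and the $H_y$-set $Y$. This gives an $\ol H$-set $Y^*$.

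Let $D\le H$ be abelian. If $D$ has no fixed point on $Y$, then the inequality is trivial, and $D$ is not a $\pi'$-group by Lemma \ref{lem:coprime}$(ii)$. Otherwise $D^n\le H_y$ for some $n\in N$. Since $\fix(D^n,Y)=\fix(D,Y)$ and $\ol{D^n}=\ol D$, both assertions follow from the choice of $Y^*$.
\end{proof}

\section{Character degrees of certain $2$-groups}\label{sec:two}

Here we show that any permutation action on at least two points occurs on the characters of largest degree of a $2$-group. Let $q$ be a power of $2$ and let $E(q)$ be the group of upper unitriangular $3\times3$ matrices over $\F_q$. Its center is elementary abelian of order $q$. Over each nonprincipal character of the center lies exactly one irreducible character of $E(q)$, and it has degree $q$. The irreducible characters over the principal character of the center are linear.

\begin{lemma}\label{lem:real}
Let $H$ act on a set $\Omega$ of size $n\ge2$. There are a $2$-group $R$, on which $H$ acts by automorphisms, and an integer $d$ such that

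$(i)$ the irreducible characters of $R$ of degree $d$ form an $H$-set isomorphic to $\Omega$;

$(ii)$ every other irreducible character of $R$ has degree at most $d/2^{n-1}$.
\end{lemma}

\begin{proof}
Let $V=\{\pm1\}^\Omega$, with $H$ permuting the coordinates. Identify each point of $\Omega$ with the corresponding coordinate projection. Then $\Omega$ is an $H$-invariant set of nonprincipal characters of $V$. Put $\Delta=\Irr(V)\setminus\Omega$.

For $\mu\in\Delta$, let $q_\mu=|\ker\mu|\ge2^{n-1}$ and identify the center of $E(q_\mu)$ with $\ker\mu$. Let $E=\prod_{\mu\in\Delta}E(q_\mu)$. Multiplying the components defines a homomorphism $\iota:Z(E)\to V$, which is onto because $1_V\in\Delta$.

Let $W$ be the group of all functions $f:H\to E$, with $H$ acting by $f^h(x)=f(xh^{-1})$. The map
$$\sigma:Z(W)\longrightarrow V,\qquad \sigma(f)=\prod_{x\in H}\iota(f(x))^x,$$
is a surjective homomorphism, and $\sigma(f^h)=\sigma(f)^h$. Thus $H$ acts on the $2$-group $R=W/\ker\sigma$. The irreducible characters of $R$ are those of $W$ that lie over $\lambda\circ\sigma$ for some $\lambda\in\Irr(V)$.

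Now $W$ is the direct product of groups $E(q_\mu)$ indexed by the pairs $(x,\mu)\in H\times\Delta$. On the center of the factor $(x,\mu)$, the character $\lambda\circ\sigma$ is the restriction of $\lambda^{x^{-1}}$ to $\ker\mu$. This restriction is principal if and only if $\lambda^{x^{-1}}\in\{1_V,\mu\}$.

If $\lambda\in\Omega$, this happens for no pair $(x,\mu)$. So exactly one irreducible character $\theta_\lambda$ lies over $\lambda\circ\sigma$, and its degree is $d=\prod_{\mu\in\Delta}q_\mu^{|H|}$. By uniqueness, $\theta_\lambda^h=\theta_{\lambda^h}$ for $h\in H$. If $\lambda\in\Delta$, then the restriction is principal for the pair $(1,\lambda)$. In this case every irreducible character over $\lambda\circ\sigma$ has degree at most $d/q_\lambda\le d/2^{n-1}$.
\end{proof}

\section{Verifying Step 1: a solvable group with $\Pi(G)>b(G)$}\label{sec:step1}

Let $H=\F_3^2\rtimes\SL_2(3)$, a solvable group of order $216$, acting on the nine points of the affine plane $\Omega=\F_3^2$. Take $R$ and $d$ as in Lemma \ref{lem:real} and put $L=R\rtimes H$.

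\begin{prop}\label{prop:L}
The group $L$ has the following properties.

$(i)$ It has exactly one irreducible character of degree $27d$, and all its other irreducible characters have degree at most $18d$.

$(ii)$ A Sylow $2$-subgroup of $L$ has an irreducible character of degree $8d$.

$(iii)$ A Sylow $3$-subgroup of $L$ has two irreducible characters of degree $3$.
\end{prop}

\begin{proof}
Let $\chi\in\Irr(L)$. If the irreducible constituents of $\chi_R$ do not have degree $d$, then $\chi(1)\le216d/2^8<d$. Otherwise, as $H$ is transitive on $\Omega$, the character $\chi$ lies over the character $\theta$ of degree $d$ that corresponds to the origin.

The inertia group of $\theta$ is $R\rtimes\SL_2(3)$, of index $9$ in $L$. Since $\SL_2(3)$ has trivial Schur multiplier, $\theta$ extends to its inertia group \cite[Theorem~11.7]{Is}. The degrees of $\SL_2(3)$ are $1,1,1,2,2,2,3$. By Gallagher's theorem and the Clifford correspondence \cite[Corollary~6.17, Theorem~6.11]{Is}, the characters in $\Irr(L|\theta)$ have degrees
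$$9d,\ 9d,\ 9d,\ 18d,\ 18d,\ 18d,\ 27d.$$
This proves $(i)$.

The subgroup $Q_8$ of $\SL_2(3)$ is regular on the eight nonzero vectors. So a character of $R$ that corresponds to a nonzero vector induces irreducibly to the Sylow $2$-subgroup $R\rtimes Q_8$, which gives $(ii)$. Finally, a Sylow $3$-subgroup of $L$ is nonabelian of order $27$, which gives $(iii)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:false}}]
Let $G=L\wr C_3$, a solvable $\{2,3\}$-group. An irreducible character of $G$ either extends a character $\chi\times\chi\times\chi$ of $L^3$ or is induced from $\chi_1\times\chi_2\times\chi_3$, where the $\chi_i\in\Irr(L)$ are not all equal. By Proposition \ref{prop:L}$(i)$,
$$b(G)\le\max\{(27d)^3,\ 3\cdot(27d)^2\cdot18d\}=2\cdot3^9d^3.$$

The group $(L_2)^3$ is a Sylow $2$-subgroup of $G$, so $b(G_2)\ge2^9d^3$. The group $L_3\wr C_3$ is a Sylow $3$-subgroup of $G$. If $\alpha\ne\beta$ are the irreducible characters of $L_3$ of degree $3$, then $\alpha\times\alpha\times\beta$ induces irreducibly to it. Hence $b(G_3)\ge3^4$, and
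$$\frac{\Pi(G)}{b(G)}\ge\frac{2^9\cdot3^4d^3}{2\cdot3^9d^3}=\frac{256}{243}.$$

Write $\Pi(G)=b(G)^{1+\varepsilon}$, so that $\varepsilon>0$. Both $\Pi$ and $b$ are multiplicative on direct products. Therefore the direct powers of $G$ give the last assertion.
\end{proof}

\section{Verifying Step 2: $\Pi(G)\le b(G)^2$}\label{sec:step2}

Theorem \ref{th:square} is the case $Z=1$ of the next result.

\begin{prop}\label{prop:square}
If $(G,Z,\lambda)$ is a character triple, then $\Pi(G|\lambda)\le b(G|\lambda)^2$.
\end{prop}

\begin{proof}
We argue by induction on $|G:Z|$. Isomorphisms of character triples preserve both sides \cite[Lemma~11.24]{Is}. So by \cite[Theorem~11.28]{Is} we may assume that $Z$ is central in $G$ and $\lambda$ is linear.

\smallskip
{\bf Case 1.} $\Fit(G/Z)=1$. This includes the case $G=Z$. Applying Lemma \ref{lem:count}$(ii)$ to each $G_pZ$ and to $G$, and using Lemma \ref{lem:GR}, we obtain
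$$\Pi(G|\lambda)\le|G:Z|^{1/2}\le\frac{|G:Z|}{k(G/Z)}\le b(G|\lambda)^2.$$

\smallskip
{\bf Case 2.} $G/Z$ has a nontrivial normal $p$-subgroup $M/Z$ for some prime $p$. Let $P=G_pZ$, so $M\le P$. Choose $\theta\in\Irr(P|\lambda)$ of largest degree, and let $\mu$ be an irreducible constituent of $\theta_M$. Let $T$ be the inertia group of $\mu$ in $G$ and put $m=|G:T|$. The Clifford correspondence gives
\begin{equation}\label{eq:lower}
m\,\mu(1)\,b(T|\mu)\le b(G|\lambda).
\end{equation}
It also shows that $\theta$ is induced from a member of $\Irr(P\cap T|\mu)$. Here $|P:P\cap T|\le m$, and $(P\cap T)/M$ is a $p$-subgroup of $T/M$. By Lemma \ref{lem:count}$(i)$,
\begin{equation}\label{eq:p}
b(G_pZ|\lambda)\le m\,\mu(1)\,b(T_pM|\mu).
\end{equation}

Now let $q\ne p$ be a prime. We claim that $b(T_qM|\mu)=b(T_qZ|\lambda)$. As $Z$ is central, $M=M_p\times Z_{p'}$, where $Z_{p'}$ is the $p$-complement of $Z$. Write $\mu=\nu\times\lambda'$ accordingly. The group $T_qM$ has the normal Sylow $p$-subgroup $M_p$, with complement $K=T_qZ_{p'}$.

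By \cite[Corollary~8.16]{Is}, $\nu$ has an extension $\hat\nu$ to $T_qM$ whose determinant has $p$-power order. The group $Z_{p'}$ is represented by scalars and $\hat\nu(1)$ is a power of $p$, so $Z_{p'}\le\ker\hat\nu$. By Gallagher's theorem, $\Irr(T_qM|\mu)$ consists of the products $\hat\nu\psi$ with $\psi\in\Irr(K|\lambda')$, where $K$ is identified with $T_qM/M_p$. Since $T_qZ=K\times Z_p$, the claim follows.

Choosing $G_q\ge T_q$ and using Lemma \ref{lem:count}$(i)$, we get
\begin{equation}\label{eq:q}
b(G_qZ|\lambda)\le m_q\,b(T_qZ|\lambda)=m_q\,b(T_qM|\mu).
\end{equation}
We multiply \eqref{eq:p} by the inequalities \eqref{eq:q} for all $q\neq p$. As $|T:M|<|G:Z|$, induction and \eqref{eq:lower} yield
$$\Pi(G|\lambda)\le m^2\mu(1)\,\Pi(T|\mu)\le m^2\mu(1)\,b(T|\mu)^2\le b(G|\lambda)^2,$$
as required.
\end{proof}

\section{Verifying Step 3: passing to a quotient}\label{sec:step3}

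To prove Theorem \ref{th:class} by induction, we count commuting pairs with weights. A \emph{$\pi$-system} for a group $H$ is an $H$-set $X$ in which every point $x$ carries a \emph{label} $u_x$, a $\pi$-element of $H$, such that
$$u_{x^h}=(u_x)^h\qquad\text{and}\qquad x^{u_x}=x$$
for all $x\in X$ and $h\in H$. (Sets with labels satisfying the first condition are known as crossed $H$-sets.) For $(g,h)\in\Com(H)$, define
$$w_X(g,h)=|\{x\in X: u_x=g_\pi,\ x^g=x^h=x\}|.$$
For a $\pi'$-system, $g_{\pi'}$ takes the place of $g_\pi$. These weights are invariant under simultaneous conjugation of $g$ and $h$.

In this section, $N$ is a normal $\pi$-subgroup of $H$ and $\ol H=H/N$. We control the sum of the weights over the lifts of a pair for a $\pi$-system, and their maximum for a $\pi'$-system.

\begin{prop}\label{prop:sum}
Let $X$ be a $\pi$-system for $H$. There is a $\pi$-system $\ol X$ for $\ol H$ such that, for all $(s,t)\in\Com(\ol H)$,
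$$\sum_{\substack{(g,h)\in\Com(H)\\ \bar g=s,\ \bar h=t}}w_X(g,h)\le|N|\,w_{\ol X}(s,t),$$
with equality if $s$ is a $\pi$-element.
\end{prop}

\begin{proof}
Let $\ol X$ be the set of $N$-orbits on $X$, and give the orbit of $x$ the label $u_xN$. This is a $\pi$-system for $\ol H$. The left side of the inequality counts the triples $(x,g,h)$ such that
$$x\in X,\quad (g,h)\in\Com(H_x),\quad \bar g=s,\quad \bar h=t,\quad g_\pi=u_x.$$
For any such triple, the $N$-orbit of $x$ is one of those counted by $w_{\ol X}(s,t)$. This orbit has $|N:N_x|$ points. So for the inequality it suffices to show that each $x$ lies in at most $|N_x|$ triples.

Fix $x$. The element $g$ is determined by $c=g_{\pi'}$, because $g=u_xc$. The possible elements $c$ are $\pi'$-elements of $H_x$ with image $s_{\pi'}$, so they lie in a single coset of $N_x$. By Lemma \ref{lem:coprime}$(i)$ they are $N_x$-conjugate, and hence there are at most $|N_x:C_{N_x}(c)|$ of them. Given $c$, the element $h$ lies in $C_{H_x}(c)$ and has image $t$, which leaves at most $|C_{N_x}(c)|$ choices. Thus $x$ lies in at most $|N_x|$ triples.

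Now suppose that $s$ is a $\pi$-element and that the orbit of $x$ is counted by $w_{\ol X}(s,t)$. Then $g=u_x$ has image $s$ and fixes $x$. Exactly $|N_x|$ elements $h\in H_x$ have image $t$. Each of them commutes with $g$, since $(u_x)^h=u_{x^h}=u_x$. So $x$ lies in exactly $|N_x|$ triples, and equality holds.
\end{proof}

\begin{prop}\label{prop:max}
Let $Y$ be a $\pi'$-system for $H$. There is a $\pi'$-system $\widetilde Y$ for $\ol H$ such that
$$w_Y(g,h)\le w_{\widetilde Y}(\bar g,\bar h)$$
for all $(g,h)\in\Com(H)$, with equality if $g$ and $h$ are $\pi'$-elements.
\end{prop}

\begin{proof}
Let $v$ run over representatives of the classes of $\pi'$-elements of $H$. By Lemma \ref{lem:coprime}$(i)$, the elements $\bar v$ represent the classes of $\pi'$-elements of $\ol H$ without repetition, and we may identify $C_{\ol H}(\bar v)$ with $C_H(v)/C_N(v)$.

The points of $Y$ with label $v$ form a $C_H(v)$-set $Y_v$. Applying Lemma \ref{lem:split} to $Y_v$ and $C_N(v)\unlhd C_H(v)$, we obtain a $C_{\ol H}(\bar v)$-set $Y_v^*$. As $v$ acts trivially on $Y_v$, the equalities for $D=1$ and $D=\langle v\rangle$ show that $\bar v$ acts trivially on $Y_v^*$. Put
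$$\widetilde Y=\coprod_v\ \Ind_{C_{\ol H}(\bar v)}^{\ol H}Y_v^*,$$
and give $y^t$ the label $\bar v^{\,t}$ for $y\in Y_v^*$ and $t\in\ol H$. Then $\widetilde Y$ is a $\pi'$-system for $\ol H$, and its points with label $\bar v$ are precisely those of $Y_v^*$.

Let $(g,h)\in\Com(H)$. After conjugating, we may assume that $g_{\pi'}$ is one of the representatives $v$. Then $D=\langle g,h\rangle$ is an abelian subgroup of $C_H(v)$, and
$$w_Y(g,h)=\fix(D,Y_v)\le\fix(\ol D,Y_v^*)=w_{\widetilde Y}(\bar g,\bar h).$$
If $g$ and $h$ are $\pi'$-elements, then $D$ is a $\pi'$-group and we have equality.
\end{proof}

\section{Verifying Step 4: $k(G)\le k(A)k(B)$}\label{sec:step4}

We now combine the two propositions of Section \ref{sec:step3}.

\begin{prop}\label{prop:weights}
Let $H$ be a $\pi$-separable group with a Hall $\pi$-subgroup $A$ and a Hall $\pi'$-subgroup $B$. Let $X$ be a $\pi$-system and $Y$ a $\pi'$-system for $H$. Then
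$$\sum_{z\in\Com(H)}w_X(z)w_Y(z)\le\Bigl(\sum_{z\in\Com(A)}w_X(z)\Bigr)\Bigl(\sum_{z\in\Com(B)}w_Y(z)\Bigr).$$
\end{prop}

\begin{proof}
We use induction on $|H|$, the case $H=1$ being clear. Let $H\ne1$. The statement is symmetric in $\pi$ and $\pi'$, so we may assume that $H$ has a nontrivial normal $\pi$-subgroup $N$. Let $\ol X$ and $\widetilde Y$ be the systems for $\ol H=H/N$ given by Propositions \ref{prop:sum} and \ref{prop:max}. Those propositions and the inductive hypothesis give
\begin{align*}
\sum_{z\in\Com(H)}w_X(z)w_Y(z)
&\le\sum_{z\in\Com(H)}w_X(z)\,w_{\widetilde Y}(\bar z)\\
&\le|N|\sum_{z\in\Com(\ol H)}w_{\ol X}(z)\,w_{\widetilde Y}(z)\\
&\le|N|\Bigl(\sum_{z\in\Com(\ol A)}w_{\ol X}(z)\Bigr)\Bigl(\sum_{z\in\Com(\ol B)}w_{\widetilde Y}(z)\Bigr).
\end{align*}
Since $N\le A$, the set $\Com(A)$ is the full preimage of $\Com(\ol A)$ in $\Com(H)$. The case of equality in Proposition \ref{prop:sum} therefore shows that
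$$|N|\sum_{z\in\Com(\ol A)}w_{\ol X}(z)=\sum_{z\in\Com(A)}w_X(z).$$
Since $B$ maps isomorphically onto $\ol B$, the case of equality in Proposition \ref{prop:max} shows that
$$\sum_{z\in\Com(\ol B)}w_{\widetilde Y}(z)=\sum_{z\in\Com(B)}w_Y(z).$$
The result follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:class}}]
Let $X$ be the set of $\pi$-elements of $G$, with the conjugation action and the labels $u_x=x$. For $(g,h)\in\Com(G)$, the only point with label $g_\pi$ is $g_\pi$ itself, and it is fixed by $g$ and $h$. So $w_X$ is identically $1$. In the same way, the $\pi'$-elements form a $\pi'$-system $Y$ with $w_Y$ identically $1$. Proposition \ref{prop:weights} now reads
$$|\Com(G)|\le|\Com(A)|\,|\Com(B)|.$$
Dividing by $|G|=|A||B|$ gives $k(G)\le k(A)k(B)$.

If $G$ is solvable, then taking $\pi=\{p\}$ and using induction on the number of prime divisors of $|G|$, we obtain $k(G)\le\prod_p k(G_p)$. Hence
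$$\prod_p a(G_p)^2=\prod_p\frac{|G_p|}{k(G_p)}\le\frac{|G|}{k(G)}=a(G)^2\le b(G)^2,$$
which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHMN} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen, On a conjecture of Gluck, \emph{Math. Z.} \textbf{279} (2015), 1067--1080.

\bibitem{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GR} R. M. Guralnick and G. R. Robinson, On the commuting probability in finite groups, \emph{J. Algebra} \textbf{300} (2006), 509--528.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, The non-coprime $k(GV)$ problem, \emph{J. Algebra} \textbf{293} (2005), 185--242.

\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{KM} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved Problems in Group Theory. The Kourovka Notebook}, arXiv:1401.0300.

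\bibitem{Mo} A. Moret\'o, Characters of $p$-groups and Sylow $p$-subgroups, in: \emph{Groups St Andrews 2001 in Oxford, Vol. II}, Cambridge University Press, 2003, 412--421.

\bibitem{MW} A. Moret\'o and T. R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} \textbf{184} (2004), 18--36.

\bibitem{TV} H. P. Tong-Viet, Huppert's conjecture for finite simple exceptional groups of Lie type, arXiv preprint, 2024.

\bibitem{Yang} Y. Yang, On Gluck's conjecture, arXiv:2010.08073.

\bibitem{Zhang} B. Zhang, A proof of Gluck's conjecture, arXiv:2608.11525.

\end{thebibliography}

\end{document}
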